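\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Or}{\mathcal O}
\newcommand{\HH}{\mathfrak H}
\newcommand{\pp}{\mathfrak p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Divisibility of Fourier coefficients by their index]{Divisibility of the Fourier coefficients of a modular form by their index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11F30, 11F33; Secondary 11J91, 11N37}

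\begin{abstract}
We show that the integer Fourier coefficients of a holomorphic modular form on $\Gamma_1(N)$ satisfy $n\mid a_n\neq 0$ only for a set of $n$ of density zero. For weakly holomorphic forms of level one, divisibility is governed by de~Rham cohomology. As a consequence, the integers $n$ which divide $\tau(n)$ have density zero if and only if Lehmer's conjecture is true.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq2$. Write $M_k(N)$ for the space of holomorphic modular forms of weight $k$ on $\Gamma_1(N)$, and $M_k^!(N)$ for the larger space in which poles are allowed at the cusps. If $f=\sum a_nq^n\in M_k^!(N)$ has integer coefficients, the $n$th coefficient of its primitive $\sum_{n\ne0} a_nq^n/n$ has denominator
$$
\den_f(n)=\frac{n}{\gcd(n,a_n)}\qquad(n\geq1).
$$
One calls $f$ \emph{magnetic} if $\den_f$ is bounded. According to a folklore conjecture, no non-constant holomorphic form is magnetic. This conjecture says very little about an individual coefficient, because the powers of one prime may already make $\den_f$ unbounded. It leaves open whether $n$ divides $a_n$ for a typical $n$.

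The purpose of this paper is to answer that question. Apart from the obvious exceptions, $n$ almost never divides $a_n$, and $\den_f(n)$ is usually as large as a power of $n$.

The Eisenstein series of level one, for which $a_n=\sigma_{k-1}(n)$, show what is involved. Suppose that $n=pm$ divides $a_n$, where $p$ is a prime not dividing $m$. Since $a_p\equiv1\bmod p$, the prime $p$ divides $a_m$. But $a_m$ has few large prime factors, so few pairs $(p,m)$ can occur. Two things go wrong for a general form. We have no formula for $a_p$ modulo $p$, and $a_n$ need not be multiplicative.

\subsection{Statement of the theorem}
Magnetic forms with poles in the upper half plane were found by Broadhurst and Zudilin \cite{BZ} and by Li and Neururer \cite{LN}. The conjecture above is recorded in \cite{PZ,BDM}. Calegari, Dimitrov and Tang \cite[\S15.5]{CDT} related ordinary primes to the denominators of Eichler integrals. Very recently, Wang, Yi and Zhang \cite{WYZ} proved that the primes with $p\nmid\tau(p)$ have lower density greater than $1/500$, where $\Delta=\sum\tau(n)q^n$. Theirs is the closest earlier result, and Section~\ref{sec:primes} extends their determinant method from $\Delta$ to the forms that we need.

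\begin{thm}\label{thm:main}
Let $f\in M_k(N)$ have integer coefficients. There is a $\delta>0$ such that, for all $0<\alpha<1$, the set
$$
\{\,n\geq1 : a_n\neq0 \ \text{ and }\ \den_f(n)\leq n^{\alpha}\,\}
$$
has upper density $O(\alpha^\delta)$. In particular, the integers $n$ with $a_n\neq 0$ and $n\mid a_n$ have density zero.
\end{thm}

\subsection{Forms of the second kind}
Put $\D=q\,d/dq$. Call a form of weight $k$ \emph{exact} if it equals $\D^{k-1}g$, where $g$ is weakly holomorphic of weight $2-k$ on a congruence subgroup. If $f$ is exact and has integer coefficients, then the numbers $a_n/n^{k-1}$ have bounded denominators. In level one, exactness accounts for almost all instances of divisibility. Let $T_n$ be the $n$th Hecke operator.

\begin{thm}\label{thm:weak}
Let $f\in M_k^!(1)$ have integer coefficients. There is a $\delta>0$ such that, for all $0<\alpha<1$, the set
$$
\{\,n\geq1 : T_nf \text{ is not exact and }\ \den_f(n)\leq n^{\alpha}\,\}
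$$
has upper density $O(\alpha^\delta)$.
\end{thm}

\begin{cor}\label{cor:exact}
If $f\in M_k^!(1)$ has integer coefficients and $n\mid a_n$ for a set of $n$ of density one, then $f$ is exact.
\end{cor}

\subsection{Ramanujan's function}
Every $n$ whose prime factors are at most $7$ divides $\tau(n)$, so divisibility is common among small integers. Lehmer's conjecture asserts that $\tau(n)$ is never zero.

\begin{cor}\label{cor:tau}
The number of $n\leq x$ with $\tau(n)\neq0$ and $n\mid\tau(n)$ is $O(x/(\log x)^{1/500})$. The set $\{n : n\mid\tau(n)\}$ has density zero if and only if Lehmer's conjecture holds.
\end{cor}

This special case needs only the theorem of \cite{WYZ} and the sieve argument of \S\ref{sec:sieve}.

\begin{rem}
We do not prove that $\den_f(n)=n^{1-o(1)}$ for almost all $n$ with $a_n\neq0$. For $\Delta$, that is essentially the open problem of showing that the ordinary primes have density one. Nor do we settle the suggestion of \cite{LN} concerning $a_p$ for prime $p$ when $f$ is not an eigenform.
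\end{rem}

\section{Definitions and background}\label{sec:background}

In Sections \ref{sec:background}--\ref{sec:primes} we fix $f\in M_k^!(N)$ with integer coefficients and a prime $\ell\geq5$ not dividing $N$. Put $w=k-2$ and
$$
f^{[\ell]}=\sum_{\ell\nmid n}a_nq^n\in M_k^!(N\ell^2),\qquad G=\sum_{\ell\nmid n}\frac{a_n}{n}\,q^n .
$$
Here $q=e^{2\pi iz}$ with $z$ in the upper half plane $\HH$. The Eisenstein series $E_{2m}$ have constant term $1$, and $j=E_4^3/\Delta$.

\subsection{Exact forms}
By Bol's identity, $\D^{k-1}$ intertwines the actions of $\SL_2(\R)$ in weights $2-k$ and $k$. Exact forms are therefore stable under $\SL_2(\Z)$ and under Hecke operators. The quotient of $M_k^!(1)$ by its exact forms is finite-dimensional, and the systems of Hecke eigenvalues occurring in it are those of $M_k(1)$. See \cite{Guerzhoy}, or \cite[\S1]{BH}, where it is identified with algebraic de~Rham cohomology.

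\begin{lem}\label{lem:depletion}
The form $f^{[\ell]}$ is not exact in each of the following cases:
\begin{enumerate}
\item $f$ is holomorphic and $f^{[\ell]}\neq0$;
\item $f$ has level one and is not exact.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, an equation $f^{[\ell]}=\D^{k-1}g$ forces $g$ to be holomorphic at every cusp. Its weight is at most zero, so it is constant, and $f^{[\ell]}=0$.

In the second case $k\geq4$, since $M_2^!(1)=\D\,\C[j]$. We have
$$
f^{[\ell]}(z)=f(z)-\frac1\ell\sum_{a\bmod\ell}f(z+a/\ell).
$$
For $\ell\nmid a$, the mean of the $\SL_2(\Z)$-translates of $f(z+a/\ell)$ is the mean of $f$ over the $\ell^2+\ell$ classes of primitive matrices of determinant $\ell^2$. It equals $(\ell^{2-k}T_{\ell^2}-1)f/(\ell^2+\ell)$. Hence, if $f^{[\ell]}$ is exact, so is
$$
\big(\ell^2+\ell+1-\ell^{2-k}T_{\ell^2}\big)f .
$$
By Deligne's bound, the cuspidal eigenvalues of $\ell^{2-k}T_{\ell^2}$ have absolute value at most $3\ell$. The Eisenstein eigenvalue exceeds $\ell^k$. So the displayed operator is invertible modulo exact forms, and $f$ is exact.
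\end{proof}

\subsection{Overconvergent forms}
Replacing $N$ by $6N$, we may assume here and in Section~\ref{sec:primes} that $N\geq5$. Let $v$ be the valuation of $\Q_\ell(\mu_N)$ with $v(\ell)=1$. The valuation of a $q$-series is the infimum of those of its coefficients. An overconvergent form of weight $\kappa$ and tame level $N$ is a series
\begin{equation}\label{eq:katz}
\sum_{i\geq0}\frac{b_i}{E_{\ell-1}^{\,i}},\qquad v(b_i)\geq \epsilon i-O(1)\quad\text{for some }\epsilon>0,
\end{equation}
in which $b_i$ is a holomorphic form of weight $\kappa+i(\ell-1)$ on $\Gamma_1(N)$ over $\Q_\ell(\mu_N)$; see \cite[\S2.6]{Katz}. A product of such series is again of this shape, with the same $\epsilon$. Denote the space of these forms by $M^\dagger_\kappa$, and put
$$
M_\kappa^{\dagger!}=\bigcup_{a\geq0}\Delta^{-a}M^\dagger_{\kappa+12a}.
$$
The operators $U\sum c_nq^n=\sum c_{\ell n}q^n$ and $V\sum c_nq^n=\sum c_nq^{\ell n}$ preserve both spaces. Coleman \cite[\S\S4--5]{Coleman} proved that $\D^{k-1}$ is a differential operator from overconvergent forms of weight $2-k$ to those of weight $k$, and that $M_k^\dagger/\D^{k-1}M^\dagger_{2-k}$ is finite-dimensional.

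\begin{lem}\label{lem:depth}
We have $G=\sum_{e=0}^{w}g_eE_2^{\,e}$ with $g_e\in M^{\dagger!}_{w-2e}$.
\end{lem}

\begin{proof}
By Riemann--Roch, any collection of polar parts at the cusps occurs for a form $b/E_{\ell-1}^{\,i}$ of weight $2-k$, with $b$ weakly holomorphic and $i$ large. Since $\D$ is invertible on polar parts, $M_k^\dagger$ surjects onto $M_k^{\dagger!}/\D^{k-1}M_{2-k}^{\dagger!}$. This quotient is thus finite-dimensional. The operators $U$ and $V$ act on it with $UV=1$, and consequently $VU=1$ on it. It follows that
$$
f^{[\ell]}=f-VUf=\D^{k-1}g
$$
for some $g\in M^{\dagger!}_{2-k}$. After adding a constant to $g$ if $k=2$, we get $G=\D^wg$.

The Serre derivative $\D-\frac{\kappa}{12}E_2$ kills $\Delta$. Applying it termwise to (\ref{eq:katz}) shows that it maps $M_\kappa^{\dagger!}$ to $M^{\dagger!}_{\kappa+2}$. The lemma now follows from $12\,\D E_2=E_2^2-E_4$.
\end{proof}

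\subsection{A zero estimate}
We use Shidlovskii's lemma in the following form; see \cite[Ch.~3]{Shid} or \cite[Thm.~3.2.8]{CDT}.

\begin{lem}\label{lem:shid}
Let $\mathcal V\subset\C(\!(t)\!)$ be a $\C(t)$-subspace of finite dimension $r$ which is stable under $d/dt$, and fix $y_1,\dots,y_s\in\mathcal V$. A non-zero sum $\sum P_i(t)y_i$, where the $P_i$ are polynomials of degree at most $H$, vanishes at $t=0$ to order at most $rH+O(1)$.
\end{lem}

\section{Transcendence of the primitive}

Let $F$ be the field of modular functions on $\Gamma=\Gamma_1(N\ell^2)$ over $\C$. Choose a non-zero form $A$ of weight one on $\Gamma$. The derivation $\partial=A^{-2}\D$ preserves $F$. Put $B=\partial A=-\D(1/A)$. Since $\D^2(1/A)$ is modular of weight three, there are $\phi,\rho\in F$ with
\begin{equation}\label{eq:system}
\partial A=B,\qquad \partial B=\phi A,\qquad \partial G=\rho A^w .
\end{equation}
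Taking the Serre derivative of $A$ gives
\begin{equation}\label{eq:E2}
E_2\in 12AB+FA^2 .
\end{equation}

The first two equations of (\ref{eq:system}) define a differential module $\mathcal H$ of rank two over $F$. Its solutions are spanned by $A$ and $zA$, so its monodromy group is $\Gamma$, which is Zariski dense in $\SL_2$. The modules $\Sym^m\mathcal H$ are therefore simple, and they are pairwise non-isomorphic. The ideal of polynomial relations between $A$ and $B$ over $F$ is a submodule of $\bigoplus_m\Sym^m\mathcal H$, and hence a sum of some of the summands. As $A^m\neq0$, this ideal is zero.

\begin{prop}\label{prop:trans}
If $f^{[\ell]}$ is not exact, then $G$ is transcendental over $F(A,B)$.
\end{prop}

\begin{proof}
Suppose that $G$ is algebraic. The mean of its conjugates lies in $F(A,B)$ and has derivative $\rho A^w$. Write this mean as $P/Q$ with $P,Q\in F[A,B]$ coprime. From
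$$
Q\,\partial P-P\,\partial Q=\rho A^wQ^2
$$
we see that $Q$ divides $\partial Q$. Since $\partial$ preserves the grading by degree, $\partial Q\in FQ$. The top homogeneous part of $Q$ then spans a submodule of rank one in $\Sym^{\deg Q}\mathcal H$, so $Q\in F$. Taking the part of degree $w$ of $P/Q$, we obtain a homogeneous polynomial $\Phi$ over $F$ with $\partial\Phi(A,B)=\rho A^w$.

We finish with the ``heads and tails'' computation of \cite[Lemma~4.2]{BH}. For a constant $x$, put $\xi=2\pi iz-x$. The pair $(\xi A,\ \xi B+1/A)$ satisfies the same differential equations as $(A,B)$. Since $A$ and $B$ are algebraically independent, it follows that
$$
\D\,\Phi(\xi A,\xi B+1/A)=f^{[\ell]}\xi^w .
$$
Expand $\Phi(\xi A,\xi B+1/A)=\sum_{i=0}^wh_i\xi^i$ with $h_i\in F(A,B)$. As $x$ is arbitrary, we may compare powers of $\xi$. This gives $\D h_i=-(i+1)h_{i+1}$ for $i<w$, and $\D h_w=f^{[\ell]}$. Thus
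$$
f^{[\ell]}=\frac{(-1)^w}{w!}\,\D^{w+1}h_0 .
$$
Here $h_0=\Phi(0,1/A)\in FA^{-w}$ is a meromorphic modular form of weight $2-k$. A pole of $h_0$ in $\HH$ would produce a pole of $f^{[\ell]}$, so there is none. Hence $f^{[\ell]}$ is exact.
\end{proof}

\section{Primes in the denominators}\label{sec:primes}

Let $\mathcal P(f)$ be the set of primes $p$ such that $p\nmid a_{pm}$ for some $m\geq1$. Densities of sets of primes are always relative to the set of all primes.

\begin{prop}\label{prop:primes}
If $f^{[\ell]}$ is not exact, then $\mathcal P(f)$ has positive lower density.
\end{prop}

Following \cite{WYZ}, we compare the size of a determinant with its valuation at a single prime. Lemma~\ref{lem:depth} replaces the explicit $2$-adic expansions used there.

Let $d(x)$ be the common denominator of the coefficients of $G$ of index at most $x$. It is prime to $\ell$. Apart from the finitely many primes coming from the polar part, a prime $p>\sqrt x$ divides $d(x)$ at most once, and only if $p\in\mathcal P(f)$. Therefore
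$$
\log d(x)\leq\#\{p\in\mathcal P(f):p\leq x\}\cdot\log x+O(\sqrt x\log x),
$$
and it is enough to prove that $\log d(x)\gg x$ for all large $x$.

\subsection{The determinant}
Choose a large integer $J$, and let $H\to\infty$. The positive constants $C_i$ below are independent of $J$ and $H$. Constants implied by $O$ may depend on $J$. Put
$$
X=E_2^6/\Delta,\qquad Y=G^{12}/\Delta^w,\qquad L=(6+12w)J,\qquad R=J^2H .
$$
By Lemma~\ref{lem:depth}, there is an integer $a=a(J)\geq1$ such that
\begin{equation}\label{eq:expansion}
\Delta^aX^bY^c\in\sum_{e=0}^{L}M^\dagger_{12a-2e}\,E_2^{\,e}\qquad(0\leq b,c<J).
\end{equation}
The coefficients in (\ref{eq:expansion}) have expansions (\ref{eq:katz}) with an $\epsilon$ which is independent of $J$. Consider the $R$ series
\begin{equation}\label{eq:rows}
E_4^{3u}\Delta^{H-u}\cdot\Delta^aX^bY^c=\Delta^{H+a}j^uX^bY^c\qquad(0\leq u<H,\ \ 0\leq b,c<J).
\end{equation}
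They lie in $\Q[[q]]$ and converge for $|q|<1$. By (\ref{eq:E2}) and Proposition~\ref{prop:trans}, the functions $j,X,Y$ are algebraically independent. So the series (\ref{eq:rows}) are linearly independent.

Let $\mathcal V$ be the $F$-span of the monomials $A^{i_1}B^{i_2}G^{i_3}$ with $i_1+i_2+wi_3=L$ and $i_3\leq12J$. It is stable under $\partial$ by (\ref{eq:system}), and it contains each $A^LX^bY^c$ by (\ref{eq:E2}). Its dimension over $\C(j)$ is at most $[F:\C(j)](L+1)(12J+1)$. Apply Lemma~\ref{lem:shid} with $t=1/j$. For large $H$, every non-zero combination of the series (\ref{eq:rows}) has order at most $C_1R$ at $q=0$.

The matrix of their coefficients of index at most $C_1R$ therefore has a square submatrix $S$ of size $R$ with $T=\det S\neq0$. Clearing denominators gives, for large $H$,
\begin{equation}\label{eq:integer}
d(2C_1R)^{12JR}\,T\in\Z\setminus\{0\}.
\end{equation}

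\subsection{The archimedean estimate}
On the circle $|q|=e^{-1/J^2}$, the functions $E_4^3$ and $\Delta$ are bounded by a fixed power of $J$, and the functions (\ref{eq:expansion}) are $O(1)$. By Cauchy's inequality, each entry of $S$ is $O(J^{C_2H})$. Hence
\begin{equation}\label{eq:arch}
\log|T|\leq C_2R^2\,\frac{\log J}{J^2}+O(R\log R).
\end{equation}

\subsection{The $\ell$-adic estimate}
Truncate the expansions (\ref{eq:katz}) of the coefficients in (\ref{eq:expansion}) after the term of index $I$. This changes each series (\ref{eq:rows}) by a series of valuation at least $\epsilon I-O(1)$. The truncated series are all of the form
$$
E_{\ell-1}^{-I}\sum_{e=0}^Lh_eE_2^{\,e},
$$
where $h_e$ is holomorphic on $\Gamma_1(N)$ of weight $12(H+a)-2e+I(\ell-1)$. They span a space of dimension at most $C_3J(H+a+I)$.

Take $J\geq8C_3$ and $I=\lfloor R/(4C_3J)\rfloor$. For large $H$, this dimension is at most $R/2$. So the $\ell$-integral matrix $S$ is the sum of an $\ell$-integral matrix of rank at most $R/2$ and a matrix of valuation at least $\epsilon I-O(1)$. Expand $T$ by multilinearity. Every non-zero term takes at least $R/2$ rows from the second matrix, and so
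\begin{equation}\label{eq:ladic}
v(T)\log\ell\geq C_4R^2/J-O(R).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:primes}}
The integer (\ref{eq:integer}) is divisible by $\ell^{v(T)}$. Together with (\ref{eq:arch}) and (\ref{eq:ladic}), this gives
$$
12J\,\frac{\log d(2C_1R)}{R}\geq\frac{C_4}{J}-C_2\frac{\log J}{J^2}-o(1).
$$
Fix $J$ so large that $C_4J>C_2\log J$. Since $d$ is non-decreasing and $R$ runs over all large multiples of $J^2$, we obtain $\log d(x)\gg x$. \qed

\begin{rem}
By Lemma~\ref{lem:depletion}, the proposition applies to every non-zero holomorphic form for a suitable $\ell$. It thus contains the conjecture recalled in the introduction, also for the lacunary forms about which Theorem~\ref{thm:main} says nothing.
\end{rem}

\section{Hecke eigenvalues at a typical integer}

Now let $N\geq1$ be arbitrary. An \emph{eigensystem} will mean a system $m\mapsto\lambda(m)$ of eigenvalues of the operators $T_m$, $(m,N)=1$, on $M_k(N)$. Fix a Galois number field $E$ containing the values of all eigensystems and of all characters modulo $N$.

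Two eigensystems are \emph{twists} if they differ by a Dirichlet character. Such a character is unramified outside $N$, as one sees from the attached Galois representations at two different primes. Every eigensystem is Eisenstein, or cuspidal with complex multiplication (CM), or cuspidal without CM. In the Eisenstein case
\begin{equation}\label{eq:eis}
\lambda(p)=\chi(p)\big(1+\psi(p)p^{k-1}\big),\qquad\psi(-1)=(-1)^k,
\end{equation}
with $\chi$ and $\psi$ characters modulo $N$.

\begin{lem}\label{lem:ordinary}
For each eigensystem $\lambda$, the primes $p$ such that $\lambda(p)$ is a unit at some prime $\pp\mid p$ of $E$ have positive lower density.
\end{lem}

\begin{proof}
This is clear in the case (\ref{eq:eis}). Otherwise let $g$ be the corresponding newform, and let $h$ be its trace from $E$ to $\Q$. Then $h\in M_k(N)$ has integer coefficients and $a_1(h)\neq0$. By Lemma~\ref{lem:depletion} and Proposition~\ref{prop:primes}, the set $\mathcal P(h)$ has positive lower density.

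Let $p\nmid N$ be unramified in $E$. If $\lambda(p)$ lies in every $\pp\mid p$, then it is divisible by $p$. The Hecke relations give $p\mid a_{pm}(g)$ for all $m$, and so $p\notin\mathcal P(h)$.
\end{proof}

\subsection{Linear relations}
Choose a prime $\ell_0\nmid N$ which splits completely in $E$ and is congruent to $1$ modulo $2(k-1)\varphi(N)$. Fix an embedding $E\subset\Q_{\ell_0}$, and let $v_0$ be the resulting valuation.

\begin{lem}\label{lem:valuations}
Let $\lambda,\lambda'$ be eigensystems which are not twists, and neither of which is cuspidal with CM. Then $v_0(\lambda(p))$ and $v_0(\lambda'(p))$ are finite and different for a set of primes $p$ of positive lower density.
\end{lem}

\begin{proof}
Suppose first that both are Eisenstein, with characters $\psi\neq\psi'$. Choose a unit $b$ modulo $N$ with $\psi(b)\neq\psi'(b)$. By the choice of $\ell_0$, the element $-\psi(b)^{-1}$ is a $(k-1)$st power modulo $\ell_0$. Consider the primes $p\equiv b\bmod N$ with $\psi(b)p^{k-1}\equiv-1\bmod\ell_0$. They have positive density, and satisfy $0<v_0(\lambda(p))<\infty$ and $v_0(\lambda'(p))=0$.

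In the remaining cases we attach to $\lambda$ a homomorphism $r_\lambda$ on $\mathrm{Gal}(\overline\Q/\Q)$, and a class function $t_\lambda$ on its target.
\begin{itemize}
\item If $\lambda$ is cuspidal, $r_\lambda$ is the projective Galois representation with values in $\PGL_2(\Q_{\ell_0})$, and $t_\lambda=\mathrm{tr}^2/\det$. Its image is open by Ribet's theorem \cite{Ribet}.
\item If $\lambda$ is Eisenstein, $r_\lambda$ is the product of $\psi$ with the $(k-1)$st power of the cyclotomic character, and $t_\lambda(x)=(1+x)^2/x$. Its image is open in $\Q_{\ell_0}^\times$.
\end{itemize}
In both cases $t_\lambda(r_\lambda(\mathrm{Frob}_p))$ has valuation $2v_0(\lambda(p))$. The function $t_\lambda$ vanishes at the image of complex conjugation, but not on any non-empty open set.

The image of $(r_\lambda,r_{\lambda'})$ is open in the product. Indeed, its Lie algebra surjects onto both factors. By Goursat's lemma, it can only be a proper subalgebra if both systems are cuspidal and it is the graph of an automorphism of $\mathfrak{sl}_2$. The image normalizes this graph, so $r_\lambda$ and $r_{\lambda'}$ would be conjugate. The two linear representations would then differ by a character, of finite order because the weights agree. This is excluded.

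Near the image of complex conjugation, we can therefore find a point of the image at which $t_\lambda$ and $t_{\lambda'}$ are non-zero and have different valuations. The condition is open and invariant under conjugation, so Chebotarev's theorem completes the proof.
\end{proof}

For the rest of this section, fix eigensystems $\lambda_1,\dots,\lambda_e$, of which no two are twists and none is cuspidal with CM. Call $m$ \emph{regular} if $(m,N)=1$ and every $\lambda_i(m)$ is non-zero. Put
$$
\Lambda(m)=(\lambda_1(m),\dots,\lambda_e(m))\in\Or_E^{\,e}.
$$

\begin{lem}\label{lem:tuples}
The number of $e$-tuples of regular integers $m_1,\dots,m_e\leq y$ for which $\Lambda(m_1),\dots,\Lambda(m_e)$ are linearly dependent is $O(y^e/\sqrt{\log\log y})$.
\end{lem}

\begin{proof}
In such a tuple, some vector lies in the span of its predecessors. It suffices to show that a given hyperplane $\sum c_ix_i=0$ in $E^e$ contains $\Lambda(m)$ for $O(y/\sqrt{\log\log y})$ regular $m\leq y$, uniformly in the hyperplane.

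If $\sum c_i\lambda_i(m)=0$ with $m$ regular, then two non-zero terms have equal valuation. Thus
$$
g_{ii'}(m):=v_0(\lambda_i(m))-v_0(\lambda_{i'}(m))=v_0(c_{i'})-v_0(c_i)
$$
for some $i\neq i'$ with $c_ic_{i'}\neq0$. Extend $g_{ii'}$ to an additive function by giving it the value zero on prime powers which are not regular.

A theorem of Hal\'asz \cite{Halasz} states that an additive function $g$ takes any one value on at most
$$
O\bigg(y\Big(\sum_{p\leq y,\ g(p)\neq0}\frac1p\Big)^{-1/2}\bigg)
$$
integers $m\leq y$, with an absolute implied constant. The primes which are not regular have density zero \cite[Th\'eor\`eme~15]{Serre}. So, by Lemma~\ref{lem:valuations}, the sum is $\gg\log\log y$ for $g=g_{ii'}$.
\end{proof}

\subsection{A sieve}\label{sec:sieve}
In the next statement the linear form may vary with $p$ in an arbitrary way. It is eliminated by taking a determinant, after which we count prime divisors as in Gallagher's larger sieve.

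\begin{prop}\label{prop:sieve}
Let $\mathcal P$ be a set of primes of lower density greater than $\delta>0$. For each $p\in\mathcal P$, let $\pp\mid p$ be a prime of $E$, and let $\varphi_p$ be a non-zero linear form on $(\Or_E/\pp)^e$. Let $0<\alpha<1$. Outside a set of upper density $O(\alpha^\delta)$, every regular integer $n$ can be written $n=pm$ with
$$
p\in\mathcal P,\qquad p>n^\alpha,\qquad p\nmid m,\qquad\varphi_p(\Lambda(m))\neq0 .
$$
The implied constant is absolute.
\end{prop}

\begin{proof}
We may assume that $\alpha<1/4$. We count exceptions $n\leq x$. For large $x$, partial summation gives
$$
\sum_{p\in\mathcal P,\ x^\alpha<p\leq\sqrt x}\frac1p\geq\delta\log\frac1\alpha-O(1).
$$
By the upper bound sieve \cite[Thm.~2.2]{HR}, only $O(\alpha^\delta x)$ integers $n\leq x$ have no factor among these primes. Only $o(x)$ are divisible by the square of one of them. Every remaining exception is of the form $pm$, with $p$ in this range, $m$ regular and $\varphi_p(\Lambda(m))=0$. We show that there are $o(x)$ such pairs.

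Let $x^\alpha\leq Q\leq\sqrt x$ and $y=x/Q$. For $p\in\mathcal P\cap(Q,2Q]$, let $B_p$ be the number of regular $m\leq y$ with $\varphi_p(\Lambda(m))=0$. If $m_1,\dots,m_e$ are all counted by $B_p$, then $p$ divides
$$
\mathrm{Norm}_{E/\Q}\det\big(\Lambda(m_1),\dots,\Lambda(m_e)\big).
$$
This integer has size $x^{O(1)}$. When it is non-zero, it has $O(\log x)$ prime factors. Lemma~\ref{lem:tuples} therefore gives
\begin{equation}\label{eq:moment}
\sum_pB_p^{\,e}\ll y^e\Big(\frac{\pi(2Q)}{\sqrt{\log\log x}}+\log x\Big).
\end{equation}
By H\"older's inequality,
$$
\sum_pB_p=o\big(y\,\pi(2Q)\big)=o(x/\log x),
$$
uniformly in $Q$ for fixed $\alpha$. Summing over $O(\log x)$ dyadic values of $Q$ finishes the proof.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose $\delta>0$ smaller than the finitely many lower densities in Lemma~\ref{lem:ordinary}. Let $N'$ be a power of $N$ which is divisible by the conductor of every character that twists one eigensystem into another.

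Write $n=n_0n_1$, where $n_0$ divides a power of $N$ and $(n_1,N)=1$. Fix $n_0$ and the class of $n_1$ modulo $N'$. The series $\sum_ma_{n_0m}q^m$ lies in $M_k(N)$, on which the Hecke operators of index prime to $N$ are simultaneously diagonalizable. Collecting the eigensystems which are twists of one another, we obtain
$$
a_n=\sum_\lambda c_\lambda\,\lambda(n_1).
$$
Here $\lambda$ runs over representatives of the twist classes, and the $c_\lambda\in E$ do not depend on $n_1$.

A cuspidal system with CM vanishes at $n_1$ whenever a prime inert in its CM field divides $n_1$ exactly once. This holds for almost all $n_1$, so these systems can be discarded. Now fix also the set $\{\lambda_1,\dots,\lambda_e\}$ of systems for which $c_\lambda\lambda(n_1)\neq0$. It is non-empty when $a_n\neq0$, and $n_1$ is regular for it.

Let $\mathcal P$ consist of the primes $p$ for which $c_{\lambda_1}\lambda_1(p)$ is a unit, and all the $c_\lambda$ are integral, at some $\pp\mid p$. By Lemma~\ref{lem:ordinary}, its lower density exceeds $\delta$. Put
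$$
\varphi_p(x_1,\dots,x_e)=\sum_ic_{\lambda_i}\lambda_i(p)\,x_i\bmod\pp .
$$
If $n_1=pm$ with $p\nmid m$, then $a_n\equiv\varphi_p(\Lambda(m))\bmod\pp$.

We may assume that $\alpha<1/2$, and apply Proposition~\ref{prop:sieve} with $2\alpha$ in place of $\alpha$. Outside a set of $n_1$ of upper density $O(\alpha^\delta)$, some prime $p>n_1^{2\alpha}$ divides $n$ but not $a_n$. Then $\den_f(n)\geq p>n^\alpha$ as soon as $n_1\geq n_0$.

There are boundedly many residue classes and sets of eigensystems. Each $n_0$ therefore contributes a set of $n$ of upper density $O(\alpha^\delta/n_0)$. The series $\sum1/n_0$ converges, and its tail bounds the upper density of the integers with large $n_0$. This proves the first assertion. The second follows on letting $\alpha\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:weak}}
We may suppose that $k\geq4$ is even. Let $\lambda_1,\dots,\lambda_s$ be the eigensystems of level one. No two are twists, and none has CM.

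If $p$ is larger than the order of the pole of $f$, then the polar part of
$$
T_pf=\sum_ma_{pm}q^m+p^{k-1}f(q^p)
$$
is divisible by $p$. Choose a monomial $h$ of weight $k$ in $E_4$ and $E_6$. Subtracting a suitable element of $p\,h\,\Z[j]$ from $T_pf$ removes the pole. Thus $\sum a_{pm}q^m$ is congruent modulo $p$ to a holomorphic form of weight $k$ with integer coefficients.

A fixed non-zero multiple of any such form is an $\Or_E$-linear combination of normalized eigenforms. For each large $p$ we may therefore choose $\pp\mid p$ and $c_{p,i}\in\Or_E/\pp$ with
\begin{equation}\label{eq:congruence}
a_{pm}\equiv\sum_{i=1}^sc_{p,i}\,\lambda_i(m)\bmod\pp\qquad(m\geq1).
\end{equation}

Put $\Sigma(n)=\{i:\lambda_i(n)\neq0\}$. There are finitely many possibilities for this set. It suffices to treat the $n$ with $\Sigma(n)=\Sigma$, where $\Sigma=\Sigma(n^*)$ for a fixed $n^*$ such that $T_{n^*}f$ is not exact.

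By Lemma~\ref{lem:depletion} and Proposition~\ref{prop:primes}, the set $\mathcal P(T_{n^*}f)$ has positive lower density. Remove from it finitely many small primes, and also the primes at which some $\lambda_i$ vanishes. The latter have density zero \cite[Th\'eor\`eme~15]{Serre}. Call the resulting set $\mathcal P$. For $p\in\mathcal P$, the Hecke relations and (\ref{eq:congruence}) give
$$
a_{pm}(T_{n^*}f)=\sum_{b\mid(n^*,m)}b^{k-1}a_{pn^*m/b^2}\equiv\sum_{i\in\Sigma}c_{p,i}\,\lambda_i(n^*)\lambda_i(m)\bmod\pp .
$$
The left side is non-zero modulo $p$ for some $m\geq1$. Hence $\Sigma$ is non-empty, and the linear form $\varphi_p=\sum_{i\in\Sigma}c_{p,i}x_i$ is non-zero.

Suppose that $\Sigma(n)=\Sigma$, and that $n=pm$ with $p\in\mathcal P$ and $p\nmid m$. Then $\Sigma(m)=\Sigma$, so that (\ref{eq:congruence}) reads $a_n\equiv\varphi_p((\lambda_i(m))_{i\in\Sigma})$. If this is non-zero, $p$ divides $\den_f(n)$. The theorem now follows from Proposition~\ref{prop:sieve}, applied to the systems $\lambda_i$ with $i\in\Sigma$. \qed

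\subsection{Proof of Corollary~\ref{cor:exact}}
By \cite[Th\'eor\`eme~15]{Serre}, the primes at which some eigensystem of level one vanishes have a convergent sum of reciprocals. The squarefree integers with no such prime factor thus have positive density. For these $n$, the operator $T_n$ is invertible modulo exact forms. If $f$ were not exact, Theorem~\ref{thm:weak} would give $n\nmid a_n$ for almost all of them, contrary to the hypothesis. \qed

\subsection{Proof of Corollary~\ref{cor:tau}}
Let $\mathcal P$ be the set of primes with $p\nmid\tau(p)$. By \cite[Thm.~1.1]{WYZ}, its lower density exceeds some $\delta>1/500$. Put $Z=(\log x)^3$. By the upper bound sieve, the number of $n\leq x$ with no prime factor in $\mathcal P\cap(Z,\sqrt x]$ is
$$
O\big(x(\log Z/\log x)^\delta\big)=O\big(x/(\log x)^{1/500}\big).
$$
The number divisible by the square of such a prime is $O(x/Z)$.

Any other $n$ with $n\mid\tau(n)\neq0$ equals $pm$, where $p>Z$ divides $\tau(m)\neq0$. There are at most $x/Z$ choices for $m$, and each $\tau(m)$ has $O(\log x)$ prime factors. This proves the bound.

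If Lehmer's conjecture holds, the bound shows that $\{n:n\mid\tau(n)\}$ has density zero. If instead $\tau(n_0)=0$, the set contains $n_0m$ for every $m$ prime to $n_0$, and so has positive lower density. \qed

\begin{thebibliography}{99}

\bibitem{BDM} K.~B\"onisch, C.~Duhr, S.~Maggio, \emph{Some conjectures around magnetic modular forms}, arXiv:2404.04085.

\bibitem{BZ} D.~Broadhurst, W.~Zudilin, \emph{A magnetic double integral}, J. Aust. Math. Soc. 107 (2019), 9--25.

\bibitem{BH} F.~Brown, R.~Hain, \emph{Algebraic de Rham theory for weakly holomorphic modular forms of level one}, Algebra Number Theory 12 (2018), 723--750.

\bibitem{CDT} F.~Calegari, V.~Dimitrov, Y.~Tang, \emph{The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$}, arXiv:2408.15403.

\bibitem{Coleman} R.~Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. 124 (1996), 215--241.

\bibitem{Guerzhoy} P.~Guerzhoy, \emph{Hecke operators for weakly holomorphic modular forms and supersingular congruences}, Proc. Amer. Math. Soc. 136 (2008), 3051--3059.

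\bibitem{Halasz} G.~Hal\'asz, \emph{On the distribution of additive arithmetic functions}, Acta Arith. 27 (1975), 143--152.

\bibitem{HR} H.~Halberstam, H.-E.~Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{Katz} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{LN} Y.~Li, M.~Neururer, \emph{A magnetic modular form}, arXiv:1808.04157.

\bibitem{PZ} V.~Pa\c{s}ol, W.~Zudilin, \emph{Magnetic (quasi-)modular forms}, arXiv:2009.14609.

\bibitem{Ribet} K.~Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. 601, Springer, 1977, 17--51.

\bibitem{Serre} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{Shid} A.~B.~Shidlovskii, \emph{Transcendental Numbers}, de Gruyter, 1989.

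\bibitem{WYZ} H.~Wang, S.~Yi, B.~Zhang, \emph{A positive proportion of primes are ordinary for Ramanujan's discriminant}, arXiv:2612.16169.

\end{thebibliography}

\end{document}
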